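\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Sharp vanishing viscosity rates for Hamilton-Jacobi equations with underactuated dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the speed of the vanishing viscosity approximation for the Hamilton-Jacobi equations of nonlinear control-affine systems. When the controls do not act in every direction, the Hamiltonian is neither coercive nor strictly convex, and the known improvements of the classical rate $\sqrt\eps$ do not apply.

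We prove that, for a locally Lipschitz terminal cost, the error is $O(\eps^{(2k+1)/(4k+1)})$ if the linearizations along the optimal trajectories satisfy a rank condition of order $k\ge1$. The exponent is optimal for every system, already for smooth terminal costs. It equals $3/5$ when the control is the acceleration. For semiconcave terminal costs, we also characterize the points at which the error is exactly of order $\sqrt\eps$.
\end{abstract}

\section{Introduction}
Adding a small Laplacian is the oldest way of approximating a first order Hamilton-Jacobi equation. In optimal control, it amounts to perturbing the state by a small Brownian noise. This paper deals with the size of the resulting error when the controller cannot move the state in every direction.

The equations under consideration are
\begin{equation}\label{HJ}
\left\{
\begin{array}{ll}
-\partial_t u^\eps-\eps\Delta u^\eps+H(x,Du^\eps)=0&\qquad\textrm{in }\R^d\times(0,T),\\
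u^\eps(x,T)=g(x)&\qquad\textrm{on }\R^d,
\end{array}\right.
\end{equation}
where
\begin{equation}\label{Ham}
H(x,p)=\max_{\alpha\in\R^m}\{-p\cdot F(x,\alpha)-L(x,\alpha)\},\qquad F(x,\alpha)=b(x)+B(x)\alpha .
\end{equation}
We write $u$ for the solution with $\eps=0$. It is the value function of the problem of minimizing $\int_t^TL(y,\alpha)\,ds+g(y(T))$ subject to $\dot y=F(y,\alpha)$, $y(t)=x$. Three features of this problem matter here.
\begin{enumerate}
\item The rank of $B(x)$ may be smaller than $d$. This is the case for mechanical systems, in which a force acts on the velocity and not on the position, and for nonholonomic systems.
\item As a consequence, $H(x,\cdot)$ is affine on every line parallel to $\ker B(x)^{\mathsf T}$.
\item The noise acts in all directions. Part of it can be compensated only indirectly, through the dynamics, and doing so in a short time is expensive.
\end{enumerate}

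The estimate $|u^\eps-u|\le C\sqrt\eps$ goes back to Fleming \cite{F64} and to Crandall and Lions \cite{CL}. It cannot be improved for general Hamiltonians, see \cite{QSTY}. In the non-degenerate case, Fleming \cite{F71} obtained expansions in powers of $\eps$ in the region where $u$ is strongly regular. The optimal uniform rate for uniformly convex Hamiltonians, namely $\eps|\log\eps|$, was found recently by Chaintron and Daudin \cite{CD1,CD2} and by Cirant and Goffi \cite{CG}; see also Qi \cite{Qi} for equations with an additional diffusion. Cirant and Goffi also proved intermediate rates for $H=|p|^\gamma$, $\gamma>2$, and pointed to the lack of uniform convexity as a direction for further work. The sharp exponent for these powers was then obtained by Calderon, Chen, Chen, Park and Qi \cite{CCCPQ}.

All these uniform improvements require $H$ to be strictly convex in $p$. Hamiltonians of the form \eqref{Ham} with a degenerate matrix $B$ have been studied from the point of view of regularity, see for instance Griffin-Pickering and M\'esz\'aros \cite{GM}. As far as we know, however, it has remained open whether the uniform rate $\sqrt\eps$ can be improved for them, even for the double integrator.

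We show that the answer depends on controllability. The relevant quantity is the number $k$ of differentiations needed in the Kalman rank condition for the linearized system, and the optimal rate is
\begin{equation}\label{theta}
\eps^{\theta_k},\qquad \theta_k:=\frac{2k+1}{4k+1}.
\end{equation}
The values $k=1,2,3$ give $3/5$, $5/9$, $7/13$. Formally, $k=0$ corresponds to the uniformly convex case (up to the logarithm) and $k=\infty$ to the classical rate.

The following heuristic explains the exponent. Take $\dot y_1=y_2$, $\dot y_2=\alpha$, $L=\alpha^2/2$ and $g(x)=-|x_1-Tx_2|$. There are two optimal controls from the origin at time $0$, namely $\alpha(s)=\pm s$. Postponing the choice between them until time $\tau$ costs about $\tau^3$, and it allows the controller to gain about $\sqrt{\eps\tau}$ from the noise observed in the meantime. The best delay is $\tau\sim\eps^{1/5}$, with a net gain of order $\eps^{3/5}$. The mechanism of a delayed choice was described by Kappen \cite{Kap} for a fully actuated model.

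To prove that no strategy gains more, we minimize the viscous value at an intermediate time over the \emph{deterministic} trajectories. At a minimum point, the second variation bounds the Hessian from below by minus the cost of steering the linearized system. The idea of comparing with the minimal action is also used in \cite{CCCPQ}, where the action is explicit and $H$ does not depend on $x$. The blow-up of the steering cost in short time is due to Seidman \cite{Sei} for linear systems, and it underlies the work of Agrachev, Barilari and Rizzi \cite{ABR} on nonlinear ones. In our setting the action need not be finite or semiconcave, and we only make assumptions on the optimal trajectories. We therefore show that the steering estimate persists for almost optimal controls, with a tolerance that is large enough at the critical time scale.

Section \ref{sec:ass} contains the assumptions, the statements and some examples. The deterministic problem is studied in Section \ref{sec:OC}, and the upper and lower bounds for $u^\eps$ are derived in Section \ref{sec:visc}. These results are combined in Section \ref{sec:proofs}. Two auxiliary lemmas are proved in the Appendix.

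\section{Assumptions and main results}\label{sec:ass}

\paragraph{Assumptions (H)} There exist positive constants $c_0,C_0,N$ such that:
\begin{itemize}
\item[(H1)] $b:\R^d\to\R^d$ and $B:\R^d\to\R^{d\times m}$ are $C^\infty$, and $|b(x)|+|B(x)|\le C_0(1+|x|)$.
\item[(H2)] $L$ is $C^\infty$, the matrix $D^2_{\alpha\alpha}L$ is positive definite at every point, and
\[
L(x,\alpha)\ge c_0|\alpha|^2-C_0,\qquad |L(x,\alpha)|+|D_xL(x,\alpha)|\le C_0(1+|x|)^N(1+|\alpha|^2).
\]
\item[(H3)] $g$ is locally Lipschitz continuous and $-C_0\le g(x)\le C_0(1+|x|)^N$.
\end{itemize}
In some statements $g$ is also assumed to be semiconcave, which always means locally semiconcave with a linear modulus. We denote the superdifferential in the space variable by $D^+$.

Given $(x,t)$, a control $\alpha\in L^2(t,T;\R^m)$ and a continuous path $w$ with $w(t)=0$, we set
\[
y(s)=x+\int_t^sF(y,\alpha)\,d\xi+w(s),\qquad J_{x,t}(\alpha,w)=\int_t^TL(y,\alpha)\,ds+g(y(T)),
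\]
and $J_{x,t}(\alpha)=J_{x,t}(\alpha,0)$. Let $W$ be a $d$-dimensional Brownian motion and $w^\eps(s)=\sqrt{2\eps}\,(W_s-W_t)$, $\eps\in(0,1]$. We define
\begin{equation}\label{values}
u(x,t)=\inf_\alpha J_{x,t}(\alpha),\qquad u^\eps(x,t)=\inf_\alpha\E\,J_{x,t}(\alpha,w^\eps),
\end{equation}
where the second infimum is taken over the bounded progressively measurable processes. These are the solutions of \eqref{HJ} selected by the control problems. For periodic data, for example, they are the unique periodic viscosity solutions, see \cite{FS}.

By (H2), the maximum in \eqref{Ham} is attained at a unique point $a(x,p)$. The function $a$ is smooth and is characterized by $D_\alpha L(x,a)+B(x)^{\mathsf T}p=0$. An \emph{extremal} is a solution $(y,p)$ of
\begin{equation}\label{ext}
\dot y=-D_pH(y,p),\qquad \dot p=D_xH(y,p),
\end{equation}
and its control is $\alpha=a(y,p)$. It is an \emph{optimal extremal from $(x,t)$} if it is defined on $[t,T]$, $y(t)=x$, and its control minimizes $J_{x,t}$. For $t=T$, every pair $(x,p)$ is regarded as an optimal extremal.

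\begin{definition}\label{def:index}
Along an extremal, let
\[
A(s)=D_xF(y(s),\alpha(s)),\qquad B_0(s)=B(y(s)),\qquad B_{j+1}=\dot B_j-AB_j .
\]
The \emph{index} $\kappa(y(s),p(s))$ is the smallest integer $k\ge0$ such that the matrix $[B_0(s),\dots,B_k(s)]$ has rank $d$. If there is no such integer, the index is $\infty$.
\end{definition}

This is the rank condition of Silverman and Meadows \cite{SM} for the linearized system; in the language of \cite{ABR}, $\kappa+1$ is the step of the geodesic flag. Each $B_j(s)$ is a smooth function of $(y(s),p(s))$, so the sets $\{\kappa\le k\}$ are open in $\R^{2d}$. On a nontrivial time interval, the index depends only on the pair $(y,\alpha)$.

Our first result is the error estimate. Recall that $\theta_k$ is defined in \eqref{theta}.

\begin{theorem}\label{thm:rate}
Assume {\rm (H)}. Let $K\subset\R^d\times[0,T]$ be compact and let $k\ge1$. There exists $C>0$ such that the following hold on $K$ for all $\eps\in(0,1]$.
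\begin{enumerate}
\item If $\kappa(y(t),p(t))\le k$ for every optimal extremal from every $(x,t)\in K$, then
\[
u^\eps-u\ge-C\eps^{\theta_k}.
\]
\item If $\kappa(y(T),p(T))\le k$ for every optimal extremal from every $(x,t)\in K$, then
\[
u^\eps-u\le C\eps^{\theta_k}.
\]
\item In all cases, $|u^\eps-u|\le C\sqrt\eps$. If $g$ is semiconcave, then $u^\eps-u\le C\eps$.
\end{enumerate}
\end{theorem}

Point 3 is the version, under (H), of classical estimates. The next theorem shows that $\theta_k$ is the right exponent for each individual system.

\begin{theorem}\label{thm:sharp}
Assume {\rm (H1)} and {\rm (H2)}, and let $k=\kappa(x_0,p_0)\ge1$ for some $(x_0,p_0)\in\R^{2d}$. For every sufficiently small $T>0$:
\begin{enumerate}
\item if $k<\infty$, there exist $g\in C^\infty_c(\R^d)$ and $c,C>0$ such that, for small $\eps$,
\[
c\,\eps^{\theta_k}\le u(x_0,0)-u^\eps(x_0,0)\le C\eps^{\theta_k};
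\]
\item if $k=\infty$, there exists a compactly supported semiconcave $g$ such that $u(x_0,0)-u^\eps(x_0,0)$ is not $O(\eps^\theta)$ for any $\theta>1/2$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:class}
Assume {\rm (H1)} and {\rm (H2)}, and that $B(x)$ has rank smaller than $d$ at some point. Set $k^*=\sup_{\R^{2d}}\kappa$ and $\theta_\infty=1/2$. Then $\theta_{k^*}$ is the largest exponent $\theta$ such that $u^\eps-u=O(\eps^\theta)$ locally uniformly for every $T$ and every $g$ satisfying {\rm (H3)}. In particular, this exponent never exceeds $3/5$.
\end{corollary}

Without any rank condition, one can still decide whether the classical rate is attained at a given point.

\begin{definition}
We call $(x,t)$ a \emph{branching point} if there exist an optimal trajectory $y$ from $(x,t)$ and a time $s\in(t,T]$ such that $u(\cdot,s)$ is not differentiable at $y(s)$.
\end{definition}

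\begin{theorem}\label{thm:dich}
Assume {\rm (H)} and that $g$ is semiconcave. If $(x,t)$ is a branching point, then $c\sqrt\eps\le u(x,t)-u^\eps(x,t)\le C\sqrt\eps$ for some $c,C>0$ and all small $\eps$. Otherwise, $u(x,t)-u^\eps(x,t)=o(\sqrt\eps)$.
\end{theorem}

\begin{corollary}\label{cor:an}
Assume {\rm (H)} and that $b$, $B$ and $L$ are real analytic. Let $t<T$.
\begin{enumerate}
\item If $g\in C^2(\R^d)$, then $u^\eps(x,t)-u(x,t)=o(\sqrt\eps)$.
\item If the linearized system along each optimal trajectory from $(x,t)$ is controllable on $[t,T]$, then $u^\eps(x,t)-u(x,t)=O(\eps^\theta)$ for some $\theta>1/2$.
\end{enumerate}
\end{corollary}

\paragraph{Examples.}
\begin{enumerate}
\item \emph{Controlled acceleration.} Let $\dot y_1=y_2$ and $\dot y_2=f(y)+G(y)\alpha$, with $y_1,y_2\in\R^m$ and $G$ invertible. The first block of $B_0$ is zero and that of $B_1$ is $-G$. Hence $\kappa\equiv1$, and the optimal rate is $\eps^{3/5}$ for every running cost satisfying (H2).
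\item \emph{Linear systems.} If $F=Ax+B\alpha$ with constant matrices, then $B_j=(-A)^jB$ and $\kappa+1$ is the Kalman controllability index. For a chain of $n\ge2$ integrators, the optimal exponent is $(2n-1)/(4n-3)$.
\item \emph{The Heisenberg group.} Let $b=0$ and $L=|\alpha|^2/2$, and let the columns of $B$ be $X_1=(1,0,-x_2/2)$ and $X_2=(0,1,x_1/2)$. The columns of $B_1$ are $\sum_j\alpha_j[X_j,X_i]$, and $|\alpha|$ is constant along extremals. Hence $\kappa=1$ along every extremal with nonzero control, and the error is $O(\eps^{3/5})$ locally uniformly in the set $\{u<g\}$.

On the other hand, take $g=-\arctan|x_3|$ and $T\le1$. The trajectories from the origin satisfy $|y_3(T)|\le\frac14\int|\alpha|^2$, so the zero control is optimal and $(0,0)$ is a branching point. The error there is of order $\sqrt\eps$. Thus H\"ormander's bracket condition alone does not improve the classical rate.
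\end{enumerate}

\section{The optimal control problem}\label{sec:OC}
Adding constants to $L$ and $g$, we may assume that $L\ge c_0|\alpha|^2$ and $g\ge0$. We say that the data are \emph{truncated} if, in addition, $b$, $B$, $g$ and $L-c_0|\alpha|^2$ vanish for $x$ outside some ball.

The norms $\|\cdot\|_2$ and $\|\cdot\|_\infty$ refer to the interval $[t,T]$, and matrices carry the Frobenius norm. The initial points $x$ range over a fixed bounded set, which may be replaced by $\R^d$ when the data are truncated. The constants $c,C$ depend on the data and on the bounds imposed in each statement, but not on $x$, $t$, $s$ or $\eps$.

Let $y$ be the trajectory of a control $\alpha$ and $A=D_xF(y,\alpha)$. An \emph{adjoint arc} $p$ and its \emph{residual} $r$ are defined by
\begin{equation}\label{adj}
-\dot p=A^{\mathsf T}p+D_xL(y,\alpha),\qquad r=D_\alpha L(y,\alpha)+B(y)^{\mathsf T}p .
\end{equation}
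In the absence of noise, $(y,p)$ is an extremal with control $\alpha$ if and only if $r=0$. Since $D^2_{\alpha\alpha}L>0$, on bounded sets we have
\begin{equation}\label{res}
|\alpha-a(y,p)|\le C|r| .
\end{equation}
The \emph{excess} of $\alpha$ is $\cE(\alpha)=J_{x,t}(\alpha)-u(x,t)\ge0$.

\begin{lemma}\label{lem:opt}
\begin{itemize}
\item[i)] Optimal controls exist. Each of them is the control of an extremal with $|y|+|p|\le C$. The function $u$ is locally Lipschitz continuous.
\item[ii)] If $\|\alpha\|_\infty\le\rho$, there exist a control $\hat\alpha$, with trajectory $\hat y$, and an adjoint arc $\hat p$, with residual $\hat r$, which are all bounded by $C=C(\rho)$ and satisfy
\[
\cE(\hat\alpha)\le\cE(\alpha),\qquad \|\hat\alpha-\alpha\|_2^2+\|\hat r\|_2^2\le5\,\cE(\alpha).
\]
\item[iii)] Let $(x_n,t_n)\to(x,t)$. Let $\alpha_n$ be controls for $(x_n,t_n)$, with trajectories $y_n$ and adjoint arcs $p_n$, all uniformly bounded. Assume that $\cE(\alpha_n)\to0$ and $\|r_n\|_2\to0$. Then, along a subsequence, $(y_n,p_n)$ converges uniformly to an optimal extremal from $(x,t)$, and $\alpha_n$ converges in $L^2$ to its control.
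\end{itemize}
\end{lemma}
In point iii), the arcs are extended by constants and the controls by zero to $[0,T]$.

\begin{proof}
As in Ekeland's principle \cite{Ek}, we minimize $\hat\alpha\mapsto J_{x,t}(\hat\alpha)+\lambda\|\hat\alpha-\alpha\|_2^2$. We take $\lambda=0$ and $\alpha=0$ for point i), and $\lambda=1$ for point ii). Comparison with $\alpha$ bounds the minimizing sequences in $L^2$. The dynamics is affine and the cost is convex in the control, so a minimizer exists. Every minimizer satisfies $\|\hat\alpha\|_2+\|\hat y\|_\infty\le C$.

By (H1) and (H2), the functions $F(\cdot,\hat\alpha(s))$ and $L(\cdot,\hat\alpha(s))$ are Lipschitz near $\hat y(s)$, with a constant that is integrable in $s$. The maximum principle for a Lipschitz terminal cost \cite[Theorem 22.26]{Cla} therefore applies, in normal form because the endpoint is free. It provides an adjoint arc $\hat p$ such that $|\hat p(T)|$ is at most the local Lipschitz constant of $g$ and, for a.e. $s$, $\hat\alpha(s)$ minimizes
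\[
z\mapsto L(\hat y(s),z)+\hat p(s)\cdot B(\hat y(s))z+\lambda|z-\alpha(s)|^2 .
\]
Gronwall's lemma and the bound on $\|\hat\alpha\|_2$ give $\|\hat p\|_\infty\le C$. Hence $\|\hat\alpha\|_\infty\le C$ and $\hat r=-2\lambda(\hat\alpha-\alpha)$. When $\lambda=1$, minimality also yields $\cE(\hat\alpha)+\|\hat\alpha-\alpha\|_2^2\le\cE(\alpha)$. This proves i) and ii); the Lipschitz continuity of $u$ follows from the uniform bound on the optimal controls.

In iii), the arcs are uniformly Lipschitz, so a subsequence converges uniformly to some $(y,p)$. By \eqref{res}, $\alpha_n\to a(y,p)$ in $L^2$, and so $(y,p)$ solves \eqref{ext}. The costs converge and $u$ is continuous, hence the limit is optimal.
\end{proof}

The constant in point i) depends on the terminal cost only through its local bounds and its local Lipschitz constants.

\begin{lemma}\label{lem:exp}
Let $(x,\alpha,w)$ and $(\bar x,\bar\alpha,\bar w)$ be bounded by $\rho$ in the uniform norm, with trajectories $y$ and $\bar y$. Set $\eta=|\bar x-x|+\|\bar\alpha-\alpha\|_2+\|\bar w-w\|_\infty$ and $\Lambda=J_{\bar x,t}(\bar\alpha,\bar w)-J_{x,t}(\alpha,w)$, and let $z$ solve
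\[
z(s)=\bar x-x+\int_t^s\big(Az+B(y)(\bar\alpha-\alpha)\big)\,d\xi+\bar w(s)-w(s).
\]
Then $|\Lambda|\le C\eta$ and
\begin{equation}\label{exp1}
\Lambda\le\int_t^T\big(D_xL(y,\alpha)\cdot z+D_\alpha L(y,\alpha)\cdot(\bar\alpha-\alpha)\big)\,ds+C|z(T)|+C\eta^2 .
\end{equation}
If $g$ is semiconcave and $p$ is an adjoint arc of $(y,\alpha)$ with $p(T)\in D^+g(y(T))$, then
\begin{equation}\label{exp2}
\Lambda\le p(t)\cdot(\bar x-x)+\int_t^Tr\cdot(\bar\alpha-\alpha)\,ds+\int_t^Tp\cdot d(\bar w-w)+C\eta^2,
\end{equation}
where the last integral is defined by integration by parts. For truncated data, no bound on $w$ and $\bar w$ is needed.
\end{lemma}
\begin{proof}
Gronwall's lemma gives $\|\bar y-y\|_\infty\le C\eta$, and then $\|\bar y-y-z\|_\infty\le C\eta^2$. The first two estimates follow from Taylor's formula for $L$ and the Lipschitz continuity of $g$. If $g$ is semiconcave, the term $C|z(T)|$ can be replaced by $p(T)\cdot z(T)$. Computing the differential of $p\cdot z$ with \eqref{adj} then gives \eqref{exp2}. For truncated data, all the derivatives involved are bounded uniformly in the state variable.
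\end{proof}

\begin{remark}\label{rem:noise}
For a bounded control and an arbitrary path $\bar w$, the cost is at most $C(1+\|\bar w\|_\infty)^N$, and $|z|\le C(1+\|\bar w\|_\infty)$. Moreover,
\[
\E\big[(1+\|w^\eps\|_\infty)^{N+2}\,\mathbf 1_{\{\|w^\eps\|_\infty>1\}}\big]\le C\eps .
\]
Hence we may use Lemma \ref{lem:exp} with $w=0$, $\bar w=w^\eps$ and take expectations, at the price of an error $C\eps$.
\end{remark}

We next compare a control having a small residual with a true extremal.

\begin{lemma}\label{lem:stab}
Let a control $\alpha$, its trajectory $y$ (with $w=0$) and an adjoint arc $p$ be bounded by $\rho$ on $[t,t+h]$. There exist $\tau_0,C>0$, depending only on $\rho$, $F$ and $L$, such that the extremal starting from $(y(t),p(t))$ is defined and bounded by $C$ on $[t,t+\tau_0]$, and its control $\bar\alpha$ satisfies
\[
|\alpha(s)-\bar\alpha(s)|\le C|r(s)|+C\int_t^s|r|\,d\xi\qquad\textrm{for a.e. }s\in[t,t+\min(h,\tau_0)].
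\]
\end{lemma}
\begin{proof}
By \eqref{res}, $(y,p)$ solves \eqref{ext} up to an error bounded by $C|r|$. Gronwall's lemma bounds its distance from the extremal by $C\int_t^s|r|$, and we conclude by using \eqref{res} again.
\end{proof}

Given a control and its trajectory, let $\Phi(s,\xi)$ be the resolvent of $\dot z=Az$, with $\Phi(\xi,\xi)=I$. We set
\[
\Gamma_t(\xi)=\Phi(t,\xi)B(y(\xi)),\qquad \cG_t(s)=\int_{\min(s,t)}^{\max(s,t)}\Gamma_t\Gamma_t^{\mathsf T}\,d\xi .
\]
Along an extremal, the $j$-th derivative of $\Gamma_t$ at $\xi=t$ is $B_j(t)$. The following bound on the Gramian $\cG_t$ is a uniform version of the estimate of fast controls in \cite{Sei}.

\begin{lemma}\label{lem:gram}
Let $Q\subset\{\kappa\le k\}$ be compact. There exist $c,\tau_1>0$ such that every extremal with $(y(t),p(t))\in Q$ satisfies $\cG_t(s)\ge c|s-t|^{2k+1}I$ for $|s-t|\le\tau_1$.
\end{lemma}
\begin{proof}
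Let $|\zeta|=1$ and $h=|s-t|\le1$. By compactness, $\sum_{j\le k}|B_j(t)^{\mathsf T}\zeta|^2\ge c$. Consider the polynomial $\pi(\xi)=\sum_{j\le k}\frac{(\xi-t)^j}{j!}B_j(t)^{\mathsf T}\zeta$. By scaling and the equivalence of norms in finite dimension, its squared $L^2$ norm between $t$ and $s$ is at least
\[
c\sum_{j\le k}h^{2j+1}|B_j(t)^{\mathsf T}\zeta|^2\ge c\,h^{2k+1}.
\]
For small $h$ we have $|\Gamma_t^{\mathsf T}\zeta-\pi|\le Ch^{k+1}$ on that interval, and the claim follows.
\end{proof}

The next proposition extends this bound to controls that are merely bounded and almost optimal.

\begin{proposition}\label{prop:gram}
Under the assumption of Theorem \ref{thm:rate}-(1), for every $\rho>0$ there exists $\delta>0$ with the following property. If $(x,t)\in K$, $t<s\le T$ and $\|\alpha\|_\infty\le\rho$, then
\[
\cE(\alpha)\le\delta\,(s-t)^{2k-1}\quad\Longrightarrow\quad\cG_t(s)\ge\delta\,(s-t)^{2k+1}I .
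\]
\end{proposition}
\begin{proof}
Let $\hat\alpha,\hat p,\hat r$ and the bound $C(\rho)$ be given by Lemma \ref{lem:opt}-(ii). Consider the optimal extremals from points of $K$ whose two components are bounded by $C(\rho)$. By Lemma \ref{lem:opt}-(iii), their initial values form a compact subset of the open set $\{\kappa\le k\}$. Let $Q\subset\{\kappa\le k\}$ be a compact neighborhood of this subset. By Lemma \ref{lem:opt}-(iii) again, $(x,\hat p(t))\in Q$ as soon as $\cE(\alpha)$ is small enough. Since $\cE(\alpha)\le\delta T^{2k-1}$, this is the case for small $\delta$.

Let $\bar\alpha$ and $\bar\Gamma_t$ be associated with the extremal starting from $(x,\hat p(t))$. Set $h=\min(s-t,\tau_0,\tau_1)$, so that $h\ge c(s-t)$. Lemma \ref{lem:stab}, applied to $\hat\alpha$, and the Cauchy-Schwarz inequality give
\[
\int_t^{t+h}|\alpha-\bar\alpha|\,d\xi\le\sqrt h\,\|\alpha-\hat\alpha\|_2+C\sqrt h\,\|\hat r\|_2\le C\sqrt{h\,\cE(\alpha)}\le C\sqrt\delta\,h^k .
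\]
By Gronwall's lemma, the two trajectories and the two resolvents differ by at most $C\sqrt\delta\,h^k$ on $[t,t+h]$. The same is then true of $\Gamma_t$ and $\bar\Gamma_t$. For $|\zeta|=1$, Lemma \ref{lem:gram} yields
\[
\|\Gamma_t^{\mathsf T}\zeta\|_{L^2(t,t+h)}\ge(\sqrt c-C\sqrt\delta)\,h^{k+1/2}.
\]
The result follows by choosing $\delta$ small, because $\cG_t(s)\ge\cG_t(t+h)$.
\end{proof}

We end this section with the case of a semiconcave $g$. An optimal extremal is called \emph{transversal} if $p(T)\in D^+g(y(T))$. Let $\cP(x,t)$ be the set of the values $p(t)$ of the transversal optimal extremals from $(x,t)$. We use the following facts from \cite[Section 3.3]{CS}. The superdifferential of a semiconcave function is nonempty, has a closed graph and is the convex hull of the limits of nearby gradients. It is a singleton exactly at the points of differentiability.

The next lemma relies on the concatenation of optimal trajectories. This is a classical argument, see \cite{CS}, and it is used in \cite[Section 3]{AMMT} for a non-coercive Hamiltonian.

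\begin{lemma}\label{lem:sc}
Let $g$ be semiconcave.
\begin{itemize}
\item[i)] If $\alpha$ is optimal and $p$ is an adjoint arc with $p(T)\in D^+g(y(T))$, then $(y,p)$ is an extremal.
\item[ii)] The function $u(\cdot,t)$ is semiconcave and $\emptyset\ne\cP(x,t)\subset D^+u(x,t)$. The set $\cP(x,t)$ is a singleton if and only if $u(\cdot,t)$ is differentiable at $x$.
\item[iii)] $(x,t)$ is a branching point if and only if there are two transversal optimal extremals from $(x,t)$, with $p_1(t)\neq p_2(t)$, whose controls coincide on $[t,s]$ for some $s>t$.
\end{itemize}
\end{lemma}
\begin{proof}
i) Taking $\bar\alpha=\alpha-\lambda r$ in \eqref{exp2} gives $0\le(-\lambda+C\lambda^2)\|r\|_2^2$ for small $\lambda>0$. Hence $r=0$.

ii) By i), $\cP(x,t)$ is nonempty and locally bounded. For $q\in\cP(x,t)$, inequality \eqref{exp2} gives $u(\bar x,t)\le u(x,t)+q\cdot(\bar x-x)+C|\bar x-x|^2$. This proves the semiconcavity and the inclusion. In particular, $\cP=\{Du\}$ at the points of differentiability. By Lemma \ref{lem:opt}-(iii), $\cP$ has a closed graph, so $\cP(x,t)$ contains all the limits of nearby gradients. If it is a singleton, then so is $D^+u(x,t)$.

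iii) Consider two such extremals. They have the same trajectory $y$ on $[t,s]$, where $p_1$ and $p_2$ solve the same linear equation. Thus $p_1(s)$ and $p_2(s)$ are distinct elements of $\cP(y(s),s)$, and $u(\cdot,s)$ is not differentiable at $y(s)$.

Conversely, let $y$ be optimal and let $u(\cdot,s)$ be non-differentiable at $y(s)$. By ii), there are two transversal optimal extremals from $(y(s),s)$ with different values of $p(s)$. Concatenating the control of $y$ on $[t,s]$ with their controls gives two optimal controls for $(x,t)$. We extend the two adjoint arcs to $[t,s]$ by \eqref{adj}. They remain distinct, and they define extremals by i).
\end{proof}

\section{The viscous problem}\label{sec:visc}
The upper bounds on $u^\eps$ are obtained from explicit strategies. For the lower bounds we work with a smooth solution of \eqref{HJ}. We shall repeatedly use the time scale
\begin{equation}\label{tau}
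\tau_\eps=\eps^{1/(4k+1)},\qquad\textrm{for which}\qquad\sqrt{\eps\tau_\eps}=\eps\,\tau_\eps^{-2k}=\tau_\eps^{2k+1}=\eps^{\theta_k}.
\end{equation}

\subsection{Upper bounds}

\begin{proposition}[Delayed choice]\label{prop:delay}
Let $g$ be semiconcave. Let $(y_1,p_1)$ and $(y_2,p_2)$ be transversal optimal extremals from $(x,t)$, possibly equal, with controls $\alpha_1$ and $\alpha_2$. For $0\le\tau\le T-t$,
\[
u^\eps(x,t)-u(x,t)\le-\sqrt{\eps/\pi}\;\|p_1-p_2\|_{L^2(t,t+\tau)}+C\|\alpha_1-\alpha_2\|^2_{L^2(t,t+\tau)}+C\eps .
\]
\end{proposition}
\begin{proof}
Set $Z_i=\int_t^{t+\tau}p_i\cdot dW$. Let $\iota=1$ if $Z_1\le Z_2$, and $\iota=2$ otherwise. We use the control $\alpha$ equal to $\alpha_1$ on $[t,t+\tau]$ and to $\alpha_\iota$ afterwards; it is admissible. On the event $\{\iota=i\}$, we apply \eqref{exp2} at $(x,\alpha_i,0)$, where $r=0$. With Remark \ref{rem:noise}, this gives
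\[
\E\,J_{x,t}(\alpha,w^\eps)\le u(x,t)+\sqrt{2\eps}\;\E\int_t^Tp_\iota\cdot dW+C\|\alpha_1-\alpha_2\|^2_{L^2(t,t+\tau)}+C\eps .
\]
The increments of $W$ after $t+\tau$ are independent of $\iota$, and $Z_1-Z_2$ is a centered Gaussian variable. Hence
\[
\E\int_t^Tp_\iota\cdot dW=\E\min(Z_1,Z_2)=-\tfrac12\E|Z_1-Z_2|=-\frac1{\sqrt{2\pi}}\|p_1-p_2\|_{L^2(t,t+\tau)}.\qedhere
\]
\end{proof}

When $g$ is only Lipschitz, the noise has to be compensated before the final time. We use a stopped version of the control which produces a Gaussian bridge for the linearized system. A regularized Brownian bridge plays a similar role in \cite[Appendix A]{CCCPQ}.

\begin{proposition}\label{prop:upper}
Under the assumption of Theorem \ref{thm:rate}-(2), $u^\eps-u\le C\eps^{\theta_k}$ on $K$.
\end{proposition}
\begin{proof}
For $(x,t)\in K$, take an optimal extremal bounded as in Lemma \ref{lem:opt}-(i), with control $\alpha$. By Lemma \ref{lem:opt}-(iii), the final values of these extremals lie in a compact subset of $\{\kappa\le k\}$. Lemma \ref{lem:gram} and the monotonicity of $\cG_T$ then give
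\[
\cG_T(s)\ge c\,(T-s)^{2k+1}I,\qquad t\le s\le T .
\]
Set $T_1=\max(t,T-\tau_\eps)$, $\Psi(s)=\Phi(T,s)$, and
\[
M_s=\sqrt{2\eps}\int_t^s\cG_T(\xi)^{-1}\Psi(\xi)\,dW_\xi,\qquad t\le s\le T_1 .
\]
Let $\sigma$ be the first time at which $|M_s|=1$, with $\sigma=T_1$ if there is none. The process $\beta(s)=-\Gamma_T(s)^{\mathsf T}M_{s\wedge\sigma}$ is adapted, bounded by $C$, and centered. Let $z$ be as in Lemma \ref{lem:exp}, with $\bar x=x$, $\bar\alpha=\alpha+\beta$, $w=0$ and $\bar w=w^\eps$. It is also centered.

The process $\cG_T(s)M_{s\wedge\sigma}$ vanishes at $s=t$ and at $s=T$, and its differential is $\Gamma_T\beta\,ds+\sqrt{2\eps}\,\mathbf 1_{\{s\le\sigma\}}\Psi\,dW$. Therefore
\[
z(T)=\int_t^T\Gamma_T\beta\,ds+\sqrt{2\eps}\int_t^T\Psi\,dW=\sqrt{2\eps}\int_\sigma^T\Psi\,dW .
\]
For $\tau_\eps<h<T-t$, Doob's inequality gives $\mathbb P(T-\sigma>h)\le\E|M_{T-h}|^2\le C\eps h^{-4k-1}$. Thus
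\[
\E(T-\sigma)\le\tau_\eps+C\eps\tau_\eps^{-4k}\le C\tau_\eps,\qquad\E|z(T)|\le C\sqrt{\eps\tau_\eps}.
\]
Moreover, It\^o's isometry and Fubini's theorem yield
\[
\E\|\beta\|_2^2\le2\eps\int_t^{T_1}{\rm tr}\big(\Psi^{\mathsf T}\cG_T^{-1}\Psi\big)\,d\xi\le C\eps\,\tau_\eps^{-2k}.
\]
We take expectations in \eqref{exp1}, using Remark \ref{rem:noise}. The integral term has mean zero, so
\[
u^\eps(x,t)\le u(x,t)+C\sqrt{\eps\tau_\eps}+C\eps\,\tau_\eps^{-2k}+C\eps .
\]
The result follows from \eqref{tau}.
\end{proof}

\subsection{Lower bounds}
The next two lemmas are proved in the Appendix. The first one reduces the lower bounds to the case of truncated data.

\begin{lemma}\label{lem:loc}
Let $K\subset\R^d\times[0,T]$ be compact. There exist truncated data satisfying {\rm (H)}, with value functions $\tilde u$ and $\tilde u^\eps$, such that
\[
\tilde u=u\quad\textrm{and}\quad\tilde u^\eps\le u^\eps+C\eps\qquad\textrm{on }K.
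\]
The two problems have the same optimal extremals from the points of $K$, and their data coincide in a neighborhood of the corresponding trajectories. If $g$ is semiconcave, so is the truncated terminal cost.
\end{lemma}

In the rest of this subsection, the data are truncated. Let $g_\eps$ be the convolution of $g$ with a standard mollifier at scale $\eps$.

\begin{lemma}\label{lem:v}
Problem \eqref{HJ} with terminal datum $g_\eps$ has a smooth solution $v$ whose derivatives are all bounded. With $C$ independent of $\eps$,
\[
0\le v\le C,\qquad|Dv|\le C,\qquad|v-u^\eps|\le C\eps .
\]
For $t\le s\le T$,
\begin{equation}\label{dpp}
v(x,t)=\min_\alpha\E\Big[\int_t^sL(X_\xi,\alpha_\xi)\,d\xi+v(X_s,s)\Big],
\end{equation}
where $X$ is the trajectory of $(x,\alpha,w^\eps)$. The minimum is attained by the feedback $\alpha_\xi=a(X_\xi,Dv(X_\xi,\xi))$, which is bounded by $C$.
\end{lemma}

For fixed $(x,t)$, we introduce the deterministic counterpart of \eqref{dpp}:
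\begin{equation}\label{mu}
\mu(s)=\min_\alpha\Big\{\int_t^sL(y,\alpha)\,d\xi+v(y(s),s)\Big\},\qquad \dot y=F(y,\alpha),\quad y(t)=x .
\end{equation}
By Lemmas \ref{lem:opt}-(i) and \ref{lem:v}, the minimizers are smooth and bounded by a constant independent of $s$ and $\eps$. For such bounded controls, removing the noise changes the cost by at most $C\sup_{[t,s]}|w^\eps|$. Using the optimal control of each of the problems \eqref{dpp} and \eqref{mu} in the other one, we obtain
\begin{equation}\label{short}
|\mu(s)-v(x,t)|\le C\sqrt{\eps(s-t)} .
\end{equation}
Since $|\mu(T)-u(x,t)|\le C\eps$, this implies
\begin{equation}\label{sqrt}
|v-u|\le C\sqrt\eps\qquad\textrm{in }\R^d\times[0,T].
\end{equation}

\begin{proposition}\label{prop:lower}
For truncated data, under the assumption of Theorem \ref{thm:rate}-(1), $u^\eps-u\ge-C\eps^{\theta_k}$ on $K$.
\end{proposition}
\begin{proof}
Fix $(x,t)\in K$. By \eqref{sqrt} we may assume that $\eps$ is small. By \eqref{short} and \eqref{tau} we may also assume that $t+\tau_\eps<T$. Let $s\in[t+\tau_\eps,T)$, and let $\alpha$ be a minimizer in \eqref{mu}, with trajectory $y$.

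\emph{Step 1: the Gramian.} Extend $\alpha$ to $[s,T]$ by an optimal control for $u(y(s),s)$. The resulting control is bounded by $C$. By \eqref{short} and \eqref{sqrt}, its excess satisfies
\[
\cE(\alpha)=\int_t^sL(y,\alpha)\,d\xi+u(y(s),s)-u(x,t)\le\mu(s)-u(x,t)+C\sqrt\eps\le C\sqrt\eps .
\]
Now $\sqrt\eps=\tau_\eps^{3/2}\tau_\eps^{2k-1}\le\tau_\eps^{3/2}(s-t)^{2k-1}$. Hence Proposition \ref{prop:gram} applies for small $\eps$, and
\[
\cG_t(s)\ge\delta\,(s-t)^{2k+1}I .
\]

\emph{Step 2: the second variation.} For a unit vector $e$, define $\beta=\Gamma_t^{\mathsf T}\cG_t(s)^{-1}\Phi(t,s)e$ on $[t,s]$. By Step 1,
\[
\|\beta\|^2_{L^2(t,s)}=\cG_t(s)^{-1}\Phi(t,s)e\cdot\Phi(t,s)e\le C(s-t)^{-2k-1}.
\]
Let $y_\lambda$ be the trajectory of $\alpha+\lambda\beta$. At $\lambda=0$ we have
\[
\partial_\lambda y_\lambda(s)=\Phi(s,t)\int_t^s\Gamma_t\beta\,d\xi=e,
\]
and Gronwall's lemma gives $|\partial_\lambda y_\lambda|\le C\|\beta\|_{L^2(t,s)}$ and $|\partial^2_\lambda y_\lambda|\le C\|\beta\|^2_{L^2(t,s)}$ on $[t,s]$. The cost of $\alpha+\lambda\beta$ in \eqref{mu} is minimal at $\lambda=0$, so its second derivative there is nonnegative. Since $|Dv|\le C$, this yields
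\[
0\le D^2v(y(s),s)\,e\cdot e+C\|\beta\|^2_{L^2(t,s)} .
\]
Summing over an orthonormal basis, we get
\begin{equation}\label{lap}
\Delta v(y(s),s)\ge-C(s-t)^{-2k-1}.
\end{equation}

\emph{Step 3: a differential inequality.} We now extend $\alpha$ beyond $s$ by the constant $\alpha_*=a(y(s),Dv(y(s),s))$, and use it as a competitor for $\mu(s+h)$. With all the functions evaluated at $(y(s),s)$ and $\alpha_*$, equation \eqref{HJ} and estimate \eqref{lap} give
\[
\limsup_{h\downarrow0}\frac{\mu(s+h)-\mu(s)}h\le L+Dv\cdot F+\partial_tv=-\eps\Delta v\le C\eps\,(s-t)^{-2k-1}.
\]
For fixed $\eps$, the function $\mu$ is Lipschitz continuous, because the minimum in \eqref{mu} can be restricted to controls bounded by $C$. Integrating over $[t+\tau_\eps,T]$ and using \eqref{short}, we find
\[
u(x,t)-C\eps\le\mu(T)\le\mu(t+\tau_\eps)+C\eps\,\tau_\eps^{-2k}\le v(x,t)+C\sqrt{\eps\tau_\eps}+C\eps\,\tau_\eps^{-2k}.
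\]
We conclude by \eqref{tau} and $|v-u^\eps|\le C\eps$.
\end{proof}

\begin{proposition}\label{prop:small}
For truncated data with $g$ semiconcave, if $(x,t)$ is not a branching point, then $u^\eps(x,t)-u(x,t)\ge-o(\sqrt\eps)$.
\end{proposition}
\begin{proof}
We may assume that $t<T$. Let $(X^\eps,\alpha^\eps)$ be the optimal pair for $v(x,t)$ given by Lemma \ref{lem:v}. For each realization, let $p^\eps$ be the adjoint arc of this pair with $p^\eps(T)=Dg_\eps(X^\eps_T)$. It is not adapted, but $|p^\eps|+|\dot p^\eps|\le C$. Set $\mathcal I_\eps=\int_t^Tp^\eps\cdot dW$, defined pathwise by integration by parts, so that $\E|\mathcal I_\eps|\le C$.

The functions $g_\eps$ have the same Lipschitz and semiconcavity constants as $g$. We apply \eqref{exp2} with terminal cost $g_\eps$, $w=w^\eps$, $\bar w=0$ and $\bar\alpha=\alpha=\alpha^\eps$. Taking expectations gives
\begin{equation}\label{key}
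u(x,t)+\E\,\cE(\alpha^\eps)\le v(x,t)-\sqrt{2\eps}\;\E\,\mathcal I_\eps+C\eps .
\end{equation}
Together with \eqref{sqrt}, this shows that $\E\,\cE(\alpha^\eps)\to0$. It also shows that it suffices to prove $\E\,\mathcal I_\eps\to0$.

Let $q(\cdot,s)$ be the element of least norm of $D^+u(\cdot,s)$; it is a bounded Borel function. We claim that, for every $s\in(t,T)$,
\begin{equation}\label{claim}
p^\eps(s)-q(X^\eps_s,s)\to0\qquad\textrm{in probability}.
\end{equation}
Every sequence $\eps_n\to0$ has a subsequence along which $\cE(\alpha^{\eps_n})\to0$ almost surely. Fix a realization for which this holds. By Lemma \ref{lem:opt}-(ii),(iii), every subsequence has a further subsequence along which $\alpha^{\eps_n}$ converges in $L^2$ to an optimal control, and $X^{\eps_n}$ converges uniformly to its trajectory $y$. We may also assume that $p^{\eps_n}(T)$ converges. By the uniform semiconcavity of $g_\eps$, its limit belongs to $D^+g(y(T))$. Thus $p^{\eps_n}$ converges uniformly to an adjoint arc $p$, and $p(s)\in D^+u(y(s),s)$ by Lemma \ref{lem:sc}-(i),(ii). Since $(x,t)$ is not a branching point, this set is a singleton. As $D^+u(\cdot,s)$ has a closed graph, $q(X^{\eps_n}_s,s)$ also converges to $p(s)$. This proves \eqref{claim}.

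Take a partition $t=s_0<\dots<s_n=T$ with constant step $h$. Integration by parts gives
\[
\mathcal I_\eps=\sum_{i=0}^{n-1}p^\eps(s_i)\cdot(W_{s_{i+1}}-W_{s_i})+\sum_{i=0}^{n-1}\int_{s_i}^{s_{i+1}}\dot p^\eps(s)\cdot(W_{s_{i+1}}-W_s)\,ds .
\]
The second sum, and the term $i=0$ of the first one, are bounded in $L^1$ by $C\sqrt h$. For $i\ge1$, the variable $q(X^\eps_{s_i},s_i)$ is independent of $W_{s_{i+1}}-W_{s_i}$. By \eqref{claim} and boundedness, the expectation of the corresponding term tends to $0$. Therefore $\limsup_{\eps\to0}|\E\,\mathcal I_\eps|\le C\sqrt h$, and $h$ is arbitrarily small.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
The truncated problem of Lemma \ref{lem:loc} has the same optimal extremals from $K$, with the same indices. Since $u^\eps-u\ge\tilde u^\eps-\tilde u-C\eps$ on $K$, point 1 follows from Proposition \ref{prop:lower}. In the same way, \eqref{sqrt} gives $u^\eps-u\ge-C\sqrt\eps$. Point 2 is Proposition \ref{prop:upper}.

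Using a deterministic optimal control in the viscous problem, Lemma \ref{lem:exp} and Remark \ref{rem:noise} give $u^\eps-u\le C\sqrt\eps$. If $g$ is semiconcave, Proposition \ref{prop:delay} with $\tau=0$ gives $u^\eps-u\le C\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\emph{Step 1: two extremals with tangent controls.} Let $(y_1,p_1)$ be the extremal starting from $(x_0,p_0)$ at time $0$, with control $\alpha_1$. By the definition of $k$, there exists $\zeta\ne0$ such that $B_j(0)^{\mathsf T}\zeta=0$ for all $j<k$. If $k<\infty$, then $B_k(0)^{\mathsf T}\zeta\ne0$, and we take $\zeta$ so small that $\kappa(x_0,p_0+\zeta)\le k$. Let $(y_2,p_2)$ be the extremal starting from $(x_0,p_0+\zeta)$, with control $\alpha_2$.

The function $\hat p(s)=p_1(s)+\Phi(0,s)^{\mathsf T}\zeta$ is an adjoint arc of $(y_1,\alpha_1)$. Its initial value is $p_2(0)$, and its residual is $\Gamma_0(s)^{\mathsf T}\zeta$. This residual is $O(s^j)$ for every integer $j\le k$. By Lemma \ref{lem:stab}, for small $s$,
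\begin{equation}\label{tang}
|\alpha_1(s)-\alpha_2(s)|\le C_j\,s^j\qquad\textrm{for every integer }j\le k .
\end{equation}
If $k<\infty$, the two controls do not coincide on any interval $[0,T]$. Otherwise we would have $y_1=y_2$ and $\hat p=p_2$ there, so the residual would vanish, contradicting $B_k(0)^{\mathsf T}\zeta\ne0$.

\emph{Step 2: the terminal cost.} The method of characteristics provides $R,T_0>0$ and smooth functions $\phi_1,\phi_2$ on $\{|x-x_0|\le2R\}\times[0,T_0]$ such that
\[
-\partial_t\phi_i+H(x,D\phi_i)=0,\qquad\phi_i(x,0)=p_i(0)\cdot(x-x_0),\qquad D\phi_i(y_i(s),s)=p_i(s),
\]
and $|y_i(s)-x_0|<R$ on $[0,T_0]$. Let $T\le T_0$ and $\psi_i=\phi_i(\cdot,T)$. Consider a control whose trajectory $y$ starts from $x_0$ and stays in $\{|x-x_0|<R\}$. Differentiating $\phi_i(y(s),s)$ and using \eqref{Ham}, we get
\begin{equation}\label{calib}
\int_0^TL(y,\alpha)\,ds+\psi_i(y(T))\ge0 .
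\end{equation}
Equality holds if and only if $\alpha=a(y,D\phi_i(y,\cdot))$ a.e., that is, if and only if $\alpha=\alpha_i$. In particular,
\[
\psi_1(y_1(T))\le\psi_2(y_1(T)),\qquad\psi_2(y_2(T))\le\psi_1(y_2(T)).
\]
If $k<\infty$, both inequalities are strict by Step 1, so $y_1(T)\ne y_2(T)$.

Let $\chi$ be a smooth cut-off function, equal to $1$ on $\{|x-x_0|\le R\}$ and supported in $\{|x-x_0|<2R\}$. If $k=\infty$, we set $g=\chi\min(\psi_1,\psi_2)$. If $k<\infty$, we set
\[
g=\chi\,\big(\varphi\,\psi_1+(1-\varphi)\,\psi_2\big),
\]
where $\varphi:\R^d\to[0,1]$ is smooth, equal to $1$ near $y_1(T)$ and equal to $0$ near $y_2(T)$. In both cases $g$ is semiconcave and is bounded independently of $T$. It satisfies $g\ge\min(\psi_1,\psi_2)$ on $\{|x-x_0|\le R\}$, and $\psi_i$ touches $g$ from above at $y_i(T)$.

By (H2), the optimal controls from $(x_0,0)$ are bounded in $L^2$ independently of $T$. Their trajectories therefore satisfy $|y-x_0|\le C\sqrt T$, which is less than $R$ for small $T$. Then \eqref{calib} shows that $u(x_0,0)=0$ and that the optimal controls are exactly $\alpha_1$ and $\alpha_2$. Both extremals are transversal, because $p_i(T)=D\psi_i(y_i(T))\in D^+g(y_i(T))$.

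\emph{Step 3: conclusion.} Let $j$ be an integer with $1\le j\le k$. Since $p_1(0)\ne p_2(0)$, Proposition \ref{prop:delay} and \eqref{tang} give, for small $\tau$,
\[
u^\eps(x_0,0)-u(x_0,0)\le-c\sqrt{\eps\tau}+C_j\tau^{2j+1}+C\eps .
\]
Choose $\tau=\lambda\eps^{1/(4j+1)}$ with $\lambda>0$ small and fixed. We obtain $u(x_0,0)-u^\eps(x_0,0)\ge c_j\,\eps^{\theta_j}$ for small $\eps$. If $k=\infty$, this proves point 2, since $\theta_j\to1/2$. If $k<\infty$, we take $j=k$. The opposite inequality follows from Theorem \ref{thm:rate}-(1) with $K=\{(x_0,0)\}$, because both optimal controls have index at most $k$ at time $0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:class}]
The assumption on $B$ means that $k^*\ge1$. The estimate with exponent $\theta_{k^*}$ follows from points 1 and 2 of Theorem \ref{thm:rate} if $k^*<\infty$, and from point 3 otherwise. By Theorem \ref{thm:sharp}, every admissible exponent satisfies $\theta\le\theta_{\kappa(x_0,p_0)}$ whenever $\kappa(x_0,p_0)\ge1$. Hence $\theta\le\theta_{k^*}\le\theta_1=3/5$.
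\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dich}]
At a branching point, we apply Proposition \ref{prop:delay} to the two extremals of Lemma \ref{lem:sc}-(iii), with $\tau=s-t$. This gives $u^\eps-u\le-c\sqrt\eps+C\eps$. The opposite bound is Theorem \ref{thm:rate}-(3).

If $(x,t)$ is not a branching point, then by Lemma \ref{lem:sc}-(iii) it is not a branching point of the truncated problem of Lemma \ref{lem:loc} either. Proposition \ref{prop:small} and Theorem \ref{thm:rate}-(3) then give $-o(\sqrt\eps)\le u^\eps-u\le C\eps$ at $(x,t)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:an}]
The functions $a$ and $H$ are analytic. Hence the extremals, their controls and the matrices $\Gamma_t$ are analytic in time.

1. Consider two transversal optimal extremals whose controls coincide near $t$. The controls then coincide on $[t,T]$, and so do the trajectories. Since $p(T)=Dg(y(T))$ for both, the two extremals are equal. By Lemma \ref{lem:sc}-(iii), $(x,t)$ is not a branching point, and Theorem \ref{thm:dich} applies.

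2. Suppose that an optimal extremal has infinite index at a time $s\in\{t,T\}$. Then, for some $\zeta\neq0$, all the derivatives of $\Gamma_s^{\mathsf T}\zeta$ vanish at $s$. Thus $\Gamma_s^{\mathsf T}\zeta\equiv0$ on $[t,T]$, which contradicts controllability. The indices at both ends are therefore finite. They are uniformly bounded, because the sets $\{\kappa\le k\}$ are open and, by Lemma \ref{lem:opt}, all the optimal controls come from a compact family of optimal extremals. We conclude by Theorem \ref{thm:rate}.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:loc}]
Let $E$ be an upper bound for $J_{x,t}(0)$ on $K$. By (H1), there exists $R$ such that every trajectory from $K$ whose control satisfies $c_0\|\alpha\|_2^2\le E$ stays in $\{|x|<R\}$. Fix $R'>(R+3+C_0T)e^{C_0T}$. Let $\chi_1,\chi_2$ be smooth compactly supported functions with values in $[0,1]$, such that $\chi_1=1$ on $\{|x|\le R\}$, $\chi_1=0$ on $\{|x|\ge R+1\}$, and $\chi_2=1$ on $\{|x|\le R'\}$. We set
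\[
\tilde b=\chi_2b,\qquad\tilde B=\chi_2B,\qquad\tilde L=\chi_1L+(1-\chi_1)c_0|\alpha|^2,\qquad\tilde g=\chi_1g .
\]
These data are truncated and satisfy (H). Moreover $\tilde L\le L$ and $\tilde g\le g$, and $\tilde g$ is semiconcave if $g$ is. A control with $c_0\|\alpha\|_2^2\le E$ has the same trajectory and the same cost in the two problems, and any other control costs more than $E$ in both. This proves the assertions on the deterministic problems.

Let $\alpha$ be an admissible stochastic control, with trajectory $X$. Let $\sigma$ be the minimum of $T$ and of the exit time of $X$ from $\{|x|<R'\}$. In the truncated problem we use the control $\alpha\mathbf 1_{[t,\sigma]}$, whose trajectory $\tilde X$ coincides with $X$ up to time $\sigma$.

Assume that $\sigma<T$ and $\|w^\eps\|_\infty\le1$. If $|\tilde X_s|\le R+1$ for some $s\ge\sigma$, then Gronwall's lemma, applied backward from $s$, gives $|\tilde X_\sigma|\le(R+3+C_0T)e^{C_0T}<R'$, which is false. Hence no running or terminal cost is incurred after $\sigma$.

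It follows that the truncated cost does not exceed the original one on the event $\{\|w^\eps\|_\infty\le1\}$. On the complement, whose probability is at most $C\eps$, it exceeds it by at most $T\sup\tilde L(\cdot,0)+\sup\tilde g$. Therefore $\tilde u^\eps\le u^\eps+C\eps$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:v}]
For truncated data, comparison with $\alpha=0$ in \eqref{Ham} gives $|a(x,p)|\le C(1+|p|)$. Thus $H$ is smooth, vanishes for $x$ outside a ball, and satisfies
\[
|H|+|D_xH|+(1+|p|)|D_pH|\le C(1+|p|^2).
\]
Under these growth conditions, and since $g_\eps\in C^\infty_c(\R^d)$, the Cauchy problem has a bounded classical solution $v$ with bounded gradient \cite[Chapter V, Theorem 8.1]{LSU}. By Schauder estimates, $v$ is smooth and all its derivatives are bounded, with bounds depending on $\eps$.

The feedback $a(x,Dv)$ is therefore bounded and Lipschitz, and it defines an admissible control. It\^o's formula and \eqref{Ham} give \eqref{dpp}, with equality for this feedback. Taking $s=T$, we get $0\le v\le C$ and $|v-u^\eps|\le\|g_\eps-g\|_\infty\le C\eps$. We also get, for the optimal pair $(X,\alpha)$ from any point,
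\[
c_0\,\E\int_t^T|\alpha_s|^2\,ds\le v(x,t)\le C .
\]

It remains to bound $Dv$ uniformly in $\eps$. Set $P_s=Dv(X_s,s)$. Differentiating \eqref{HJ} and using It\^o's formula, we find
\[
dP_s=D_xH(X_s,P_s)\,ds+\sqrt{2\eps}\,D^2v(X_s,s)\,dW_s .
\]
Since $D_xH=-D_xF^{\mathsf T}p-D_xL$ at $\alpha=a(x,p)$, we have
\[
|D_xH(X_s,P_s)|\le C(1+|\alpha_s|)|P_s|+C(1+|\alpha_s|^2).
\]
Let $0\le t_1-h<t_1\le T$ with $h\le1$, and let $S$ be the supremum of $|Dv|$ on $\R^d\times[t_1-h,t_1]$. Taking expectations between a time $t\in[t_1-h,t_1]$ and $t_1$, and using the Cauchy-Schwarz inequality, we obtain
\[
S\le\|Dv(\cdot,t_1)\|_{L^\infty(\R^d)}+C\sqrt h\,S+C .
\]
We fix $h$ such that $C\sqrt h\le1/2$. Starting from $|Dg_\eps|\le C$ and iterating a number of times independent of $\eps$, we conclude that $|Dv|\le C$. The bound on the feedback follows.
\end{proof}

\end{document}
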